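\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\oM{{\overline{\cal M}}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\Ihat{{\widehat I}}
\def\CP{{{\mathbb C}{\rm P}}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Aut{{\rm Aut}}
\def\dv{\mathop{\rm div}\nolimits}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{remark}[proposition]{Remark}
}

\title{A simple proof of the universal expressions for singularities
of genus~0 stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kazarian, Lando and Zvonkine found universal formulas for the classes of the
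singularity loci in versal families of genus~0 maps between curves. We give a
simpler proof. The multiplicities in the formulas are obtained as orders of
automorphism groups, with no coordinates on the local models. A single relation,
read in its two directions, then converts basic classes into singularity classes
and back.
\end{abstract}

\section{Introduction}

\subsection{Families of maps between curves}

Let $f\colon X\to Y$ be a proper holomorphic map of complex manifolds that commutes
with flat projections $p\colon X\to B$ and $q\colon Y\to B$ to a third manifold. The
fibers of $p$ are nodal curves and those of $q$ are smooth curves; they need not be
compact.

Kazarian, Lando and Zvonkine~\cite{KLZ} studied the case where $f$ has only the
singularities of genus~0 stable maps and deforms each of them versally. They showed
that the classes of the singularity loci and certain {\em basic classes} determine
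each other by formulas independent of the family. We reprove this theorem, together
with the two explicit formulas that accompany it.

\subsection{Earlier proofs}

The problem goes back to Thom's polynomials, and for isolated singularities it was
solved in~\cite{KazLan}. The proof in~\cite{KLZ} has two steps.

The first step finds the zero divisor of the $m$th derivative of $f$ on the locus of
ramification points of order~$m$. For moduli spaces of stable maps, divisors of this
kind and their multiplicities $k_1\cdots k_\ell$ were found by Vakil~\cite{Vakil} and
Gathmann~\cite{Gathmann}. A logarithmic treatment is given in~\cite{BNR}, and the case
of multisingularities in~\cite{KLZ2}. To get the multiplicity, the authors
of~\cite{KLZ} use the cone coordinates of~\cite{ELSV} on the local model, sort the
local components of the locus by orbits of roots of unity, and parametrize each
component. We keep the derivative, and also their rational
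function~\eqref{Eq:function}. The rest is replaced by the remark that a point without
automorphisms has $|G|$ preimages in an orbifold chart with group~$G$. This covers
nodes and contracted components at once.

The second step encodes classes by marked trees, using Keel's theorem, expands the
powers of~$\psi$, substitutes these expansions into the leaves, and inverts a
triangular system. We keep the idea of applying the first step to a branch, and the
induction on a weight. But we apply it to one branch and one derivative at a time.
This gives the single relation~\eqref{Eq:exchange}, from which both halves of the
theorem follow with no trees and no inversion.

No result of these papers is used below. We rely on the standard deformation theory
of nodal curves and stable maps~\cite{Knudsen,FulPan} and on the formal properties of
cycles~\cite{Fulton}.

\subsection{Types of points and their local models}
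\label{Ssec:types}

For $x\in X$ let $C_x$ be the fiber of $p$ through $x$, marked at~$x$. If $x$ is a
node, we first insert there a rational component on which $f$ is constant, and put
the marked point on it. The curves $C_x$ form a family over~$X$, and the marked point
is always smooth.

The {\em contracted part} of $x$ is the connected component of $f^{-1}(f(x))$ in
$C_x$ that contains the marked point. We require it to be a point or a curve of
genus~0, stable when $x$ and its points of attachment are marked. The {\em branches}
are the germs of non-contracted components along it. The {\em type} of $x$ is the
list $\kappa=(\kappa_1,\dots,\kappa_n)$ of the vanishing orders of $f-f(x)$ on the
branches, and its {\em degree} is $|\kappa|=\sum\kappa_j$. The type $(m+1)$ is also
called $A_m$. For $n\geq2$ the type $\kappa$ is called $I_\kappa$; it comes from a
node of the fiber if $n=2$ and from a contracted curve if $n\geq3$. The symbols $A_m$
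and $I_\kappa$ also stand for the closures of the sets of points of these types. A
point is {\em generic} if its contracted part is a point or an irreducible curve.

\begin{definition}
The {\em model} $R_\kappa$ is the moduli space of genus~0 stable maps
$f\colon(C,x,p_1,\dots,p_n)\to\CP^1$ with $f(x)=0$ and
$f^*(\infty)=\sum\kappa_jp_j$. Its points of type $\kappa$ form the
{\em zero locus}~$Z_\kappa$.
\end{definition}

For $n\geq2$, a point of $Z_\kappa$ is a contracted curve from $\oM_{0,n+1}$ with $n$
spheres attached, the function on the $j$th sphere being $w^{\kappa_j}$. Its
automorphisms are the rotations of the spheres that preserve these functions. They
form the group $\prod\Z/\kappa_j\Z$.

Omitting $x$ and taking functions up to an additive constant, we get a space
$H_\kappa$. Its universal curve, with the poles removed, is $R_\kappa$. For $n=1$ and
$n=2$ the charts of $H_\kappa$ are the usual families of polynomials and of Laurent
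polynomials. So the three versality conditions of~\cite{KLZ} are all covered by the
following one.

\begin{definition}
The family is {\em versal} if, near the contracted part of every singular point of
type $\kappa$ and in a suitable fiber coordinate on~$Y$, it is induced by a map from
$B$ to a chart of $H_\kappa$ transversal to the image of~$Z_\kappa$.
\end{definition}

\begin{convention}\label{Conv}
Generic points are assumed to be dense among the points of each type. This is used
tacitly in~\cite{KLZ}, where multiplicities are computed at generic points only.
Section~\ref{Sec:dense} shows that the assumption belongs to the statement: for
compact K\"ahler $X$, Theorem~\ref{Thm:product} is false whenever it fails.
\end{convention}

\subsection{Singularity classes and basic classes}

For $\ell\geq2$, let $N_\ell$ be the space of points $x\in X$ together with $\ell$
numbered nodes of $C_x$ that cut out a connected contracted subcurve containing the
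marked point. Near the contracted part, the rest of $C_x$ consists of $\ell$
{\em tails}, each marked at its node. There are two maps
$$
U\colon N_\ell\to X,\qquad V\colon N_\ell\to\oM_{0,\ell+1},
$$
which remember the point and the subcurve. The map $U$ is finite. Locally it
identifies $N_\ell$ with the zero set of the smoothing parameters of the $\ell$
nodes. We also set $N_1=X$, with the single tail $C_x$, and let $\oM_{0,2}$ be a
point.

Let $\nu_i$ be the first Chern class of the cotangent line to the $i$th tail at its
marked point.\footnote{The formula $\nu_i=V^*\psi_i$ also appears in~\cite{KLZ}, but
the computations there use the cotangent lines to the branches, as we do.} On
$N_1=X$ this class is denoted by $\psi$. We use the same letter for the cotangent
class at $x$ on $\oM_{0,\ell+1}$, so that $U^*\psi=V^*\psi$ for $\ell\geq2$. Let
$\xi$ be the first Chern class of the cotangent line to the fiber of $q$ at~$f(x)$.

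For $k=(k_1,\dots,k_\ell)$, let $\Ihat_k\subset N_\ell$ be the closure of the set
where $f-f(x)$ has order exactly $k_i$ at the marked point of the $i$th tail, for
all~$i$. Thus $\Ihat_{(m+1)}=A_m$, while $U_*[\Ihat_k]=|\Aut\,k|\,[I_k]$ for
$\ell\geq2$.

\begin{definition}
For $\alpha\in H^*(\oM_{0,\ell+1},\Q)$ and nonnegative integers
$d=(d_1,\dots,d_\ell)$, the {\em mixed class}
$\langle\alpha;k;d\rangle\in H^*(X,\Q)$ is the Poincar\'e dual of
$$
U_*\bigl(V^*\alpha\cdot\nu_1^{d_1}\cdots\nu_\ell^{d_\ell}\cap[\Ihat_k]\bigr).
$$
The {\em singularity classes} and the {\em basic classes} are, respectively,
$$
\alpha\, i_k=\langle\alpha;k;(0,\dots,0)\rangle
\qquad\mbox{and}\qquad
\alpha\,\delta_d=\langle\alpha;(1,\dots,1);d\rangle .
$$
For $\ell=1$ these are $a_m=i_{m+1}=[A_m]$ and $\delta_m=\psi^m$.
\end{definition}

\subsection{Main results}

The three theorems below are Theorems 1--3 of~\cite{KLZ}. They concern an arbitrary
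versal family, under Convention~\ref{Conv}.

\begin{theorem}\label{Thm:product}
Define linear combinations $P_m$ of the classes $\xi^a\psi^b\,i_k$ by $P_1=0$ and
$$
P_m=(m\psi-\xi)P_{m-1}
+\sum_{\ell\geq2}\frac1{\ell!}\sum_{k_1+\dots+k_\ell=m}k_1\cdots k_\ell\; i_k .
$$
Then $(\psi-\xi)(2\psi-\xi)\cdots(m\psi-\xi)=a_m+P_m$ for all $m\geq1$.
\end{theorem}

\begin{theorem}\label{Thm:span}
The singularity classes are $\Q[\xi]$-linear combinations of the basic classes, and
conversely. The combinations are effectively computable and do not depend on the
family.
\end{theorem}

Let $\alpha_\ell$ be the class of a point in $\oM_{0,\ell+1}$. For $r,s\geq1$ and
$m\geq0$ set
$$
E_{r,s}=\frac1{s!}\sum_{r_1+\dots+r_s=r}\;\prod_{j=1}^s r_jx_{r_j},
\qquad
X_m=\sum_{r+s=m+2}\frac{E_{r,s}}{r!}.
$$

\begin{theorem}\label{Thm:coeff}
When $\alpha_s\delta_{m_1,\dots,m_s}$ is expanded in singularity classes,
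$\alpha_\ell\,i_{k_1,\dots,k_\ell}$ occurs with the same coefficient as
$x_{k_1}\cdots x_{k_\ell}$ does in $X_{m_1}\cdots X_{m_s}$. The case $s=1$ describes
the expansion of~$\psi^m$.
\end{theorem}

\begin{remark}
In the arXiv text of~\cite{KLZ} the definition of $X_m$ has an extra factor~$m!$. The
normalization above is the one that agrees with the tables of that paper and with its
comparison to completed cycles.
\end{remark}

\section{Relations between the classes}

\subsection{Passing to the models}

A {\em pointed family} over a manifold $S$ is a family of nodal curves with a marked
smooth point $x$ and a function $f$ vanishing at~$x$, of the types listed in
Section~\ref{Ssec:types}. Only a neighborhood of the contracted parts matters. The
charts of $R_\kappa$ carry such families. So does $X$, locally, once we choose a fiber
coordinate on $Y$ and subtract $f(x)$. The spaces $N_\ell$ and $\Ihat_k$ are defined
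for every pointed family.

Near a point of type $\kappa$, any pointed family is induced by a {\em classifying
map} $\varphi$ to a chart of $R_\kappa$, which sends this point to~$Z_\kappa$. This
is a well-known surgery (compare~\cite{Vakil,KLZ2}). For a small disc
$\Delta\ni0$, the component of $f^{-1}(\Delta)$ through $x$ has genus~0, and its
boundary circles cover $\partial\Delta$ with degrees $\kappa_1,\dots,\kappa_n$. The
same holds for all nearby curves. Now glue to the $j$th circle the $\kappa_j$-fold
cover of $\CP^1\setminus\Delta$ ramified only at~$\infty$. The construction also
shows that nearby points have degree at most $|\kappa|$: {\em the degree is upper
semicontinuous}.

In a model, every tail contains a pole and is itself a point of a smaller model.
Hence, for $\ell\geq2$,
\begin{equation}\label{Eq:split}
N_\ell=\bigsqcup\;\oM_{0,\ell+1}\times\prod_{i=1}^\ell R_{\kappa^i},
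\qquad
\Ihat_k=\bigsqcup\;\oM_{0,\ell+1}\times\prod_{i=1}^\ell A_{k_i-1}.
\end{equation}
The unions run over the ways to divide the poles into $\ell$ numbered nonempty
groups, and $\kappa^i$ lists the orders in the $i$th group.

Near a generic point of type $k$ the locus $\Ihat_k$ has {\em natural equations}: the
smoothing parameters of the $\ell$ nodes (absent if $\ell=1$) and, on their zero set,
the first $k_i-1$ derivatives of $f$ at the marked point of the $i$th tail. Call a
pointed family {\em regular} if generic points are dense in each type and the natural
equations have independent differentials at all generic points. In a regular family
$A_m$ has codimension $m$ and $I_k$ has codimension~$|k|$.

\begin{lemma}\label{Lem:regular}
The models are smooth orbifolds. Their charts, and the family $X$, are regular.
\end{lemma}

\paragraph{Proof.}
Put $L=\cO(\sum\kappa_jp_j)$. In genus~0 we have $H^1(C,L(-x))=0$, so $R_\kappa$ is
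open in a vector bundle, with fiber $H^0(C,L(-x))$, over the smooth stack of marked
nodal curves. Thus it is smooth and the smoothing parameters are independent. At a
point of type $A_m$ the bundle $L(-(m+1)x)$ has nonnegative degree on every
component, so its $H^1$ vanishes too. Hence the first $m$ derivatives at $x$ are
independent linear forms on $H^0(C,L(-x))$. Together with~\eqref{Eq:split}, this
proves regularity.

At a generic point of $X$ of type $\kappa$, versality gives an inducing map to a
chart of $R_\kappa$ transversal to $Z_\kappa$. So the natural equations stay
independent on~$X$. Density is Convention~\ref{Conv}. \qed

\bigskip

Recall that a cycle can be pulled back under a holomorphic map of manifolds if its
preimage has the right codimension, and that this operation commutes with proper
intersection with a Cartier divisor. This applies to germs of cycles on $N_\ell$ as
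well, since $U$ is locally an embedding.

\begin{lemma}\label{Lem:pullback}
A classifying map of a regular family satisfies $\varphi^*[\Ihat_k]=[\Ihat_k]$ for
all~$k$.
\end{lemma}

\paragraph{Proof.}
By semicontinuity, at a point of $\varphi^{-1}(\Ihat_k)$ the $i$th tail has degree at
least~$k_i$. By regularity, outside a set of codimension greater than that of
$\Ihat_k$, such a point is generic, has degree exactly $|k|$, and has only one branch
if $\ell=1$. Its tails are then its branches, so its type is~$k$. There both cycles
are given by the natural equations, which are independent. \qed

\subsection{Proof of Theorem~\ref{Thm:product}}

On $A_{m-1}$ the derivatives of $f$ at $x$ of order less than $m$ vanish. So the next
one, $f^{(m)}$, is a section of a line bundle, whose class in the case of $X$ is
$m\psi-\xi$. We claim that in every regular family
\begin{equation}\label{Eq:divisor}
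\dv\bigl(f^{(m)}|_{A_{m-1}}\bigr)=[A_m]
+\sum_{\ell\geq2}\frac1{\ell!}\sum_{k_1+\dots+k_\ell=m}
k_1\cdots k_\ell\;U_*[\Ihat_k].
\end{equation}
As $a_0=1$, the theorem follows from this by induction on~$m$.

A zero of the section has degree at least $m$ and is not of type $A_{m-1}$. Among
such types, $A_m$ and the $I_k$ with $|k|=m$ have codimension $m$, and all others
have greater codimension. At a point of type $A_m$ the functions
$f',\dots,f^{(m)}$ are independent, so $A_m$ has multiplicity~1. A list $k$ has
$\ell!/|\Aut\,k|$ orderings, so it remains to see that $I_k$ has multiplicity
$k_1\cdots k_\ell$. By Lemma~\ref{Lem:pullback}, applied at a generic point of
type~$k$, this is a consequence of the next lemma. \qed

\begin{lemma}\label{Lem:orbit}
Let $\ell\geq2$ and $|k|=m$. In a small chart $W$ of $R_k$ at a generic point
$o\in Z_k$, the divisor of $f^{(m)}$ on $A_{m-1}$ is $k_1\cdots k_\ell\,[Z_k]$.
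\end{lemma}

\paragraph{Proof of the lemma.}
Forgetting the function gives a map $\tau\colon W\to\cM_{0,\ell+1}$, which is an open
embedding on~$Z_k$. Choose the coordinate $z$ on the curve $\tau$ so that $x=\infty$
and the other marked points are $z_1=0$, $z_2=1$, $z_3,\dots,z_\ell$. Let $c$ be the
coefficient of $z^{-m}$ in the expansion of $f$ at~$x$. It is holomorphic on $W$, and
we need its divisor on $A_{m-1}$.

A map of type $A_{m-1}$ has degree $m$ and an $m$-fold zero at $x$. So its source is
irreducible and
\begin{equation}\label{Eq:function}
f=\frac{c}{(z-z_1)^{k_1}\cdots(z-z_\ell)^{k_\ell}},\qquad c\neq0 .
\end{equation}
Let $c\to0$ while $\tau$ converges in $\cM_{0,\ell+1}$. Then $f$ tends to $0$ in the
coordinate $z$, and to a nonzero multiple of $w_i^{k_i}$ in the coordinate
$w_i=c^{1/k_i}/(z-z_i)$. In other words, it tends to the point of $Z_k$ over the
limit of~$\tau$. Therefore the map
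$$
(c,\tau)\colon A_{m-1}\to\C\times\cM_{0,\ell+1}
$$
is finite at $o$, and the preimage of $\{c=0\}$ is $Z_k$, on which the map has
degree~1. By the projection formula, the order of $c$ along $Z_k$ is the degree of
$(c,\tau)$ at~$o$.

A nearby fiber with $c\neq0$ consists of the points of $W$ that represent the single
map~\eqref{Eq:function}. This map has no nontrivial automorphisms, because its source
is a sphere with at least three marked points. So the fiber is a free orbit of the
group of the chart, $\Aut(o)=\prod\Z/k_i\Z$, and has $k_1\cdots k_\ell$ points. \qed

\subsection{Proof of Theorem~\ref{Thm:span}}

\subsubsection{The relation on a tail}

Write $k=(k_1,k')$, $d=(d_1,d')$ and $e=(1,0,\dots,0)$. For $s\geq2$, let
$\alpha\circ\beta$ be the push-forward of $\alpha\times\beta$ under the map
$$
\oM_{0,\ell+1}\times\oM_{0,s+1}\to\oM_{0,\ell+s}
$$
that glues the point number~1 of the first curve to the point $x$ of the second. For
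$\ell=1$ this map is the identity. We claim that
\begin{equation}\label{Eq:exchange}
\begin{split}
k_1\langle\alpha;k;d+e\rangle&-\langle\alpha;k+e;d\rangle
=\xi\,\langle\alpha;k;d\rangle\\
&+\sum_{s\geq2}\frac1{s!}\sum_{r_1+\dots+r_s=k_1}r_1\cdots r_s\,
\bigl\langle\alpha\circ\psi^{d_1};(r,k');(0,\dots,0,d')\bigr\rangle .
\end{split}
\end{equation}

For $\ell=1$ this is~\eqref{Eq:divisor} multiplied by $\psi^{d_1}$. For $\ell\geq2$
the image of the gluing map is a divisor $D_s$. Over it, the glued node and the last
$\ell-1$ nodes define a map $\pi$ from $V^{-1}(D_s)\subset N_{\ell+s-1}$ to $N_\ell$.
Let $f_1$ be the restriction of $f$ to the first tail. Then
\begin{equation}\label{Eq:tail}
\dv\bigl(f_1^{(k_1)}|_{\Ihat_k}\bigr)=[\Ihat_{k+e}]
+\sum_{s\geq2}\frac1{s!}\sum_{r_1+\dots+r_s=k_1}r_1\cdots r_s\;
\pi_*\bigl(V^*D_s\cdot[\Ihat_{r,k'}]\bigr).
\end{equation}
Indeed, in a model this is just~\eqref{Eq:divisor} for the factor $R_{\kappa^1}$
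of~\eqref{Eq:split}, multiplied by the remaining factors of $\Ihat_k$. An equality of
cycles is a local statement, so Lemma~\ref{Lem:pullback} carries it over to~$X$. The
intersections remain proper there, since $f_1^{(k_1)}\neq0$ at generic points of type
$k$, and $V\notin D_s$ at generic points of type $(r,k')$.

The left-hand side of~\eqref{Eq:tail} represents $(k_1\nu_1-\xi)\cap[\Ihat_k]$. Under
$\pi$, the class $\nu_1$ pulls back to the class $\psi$ of the factor $\oM_{0,s+1}$,
and the other tails are unchanged. Multiplying~\eqref{Eq:tail} by
$V^*\alpha\cdot\prod\nu_i^{d_i}$ and pushing forward to $X$ we
obtain~\eqref{Eq:exchange}. By symmetry there is such a relation for each tail.

\subsubsection{The two directions}

Call $\sum(k_i-1+d_i)$ the {\em weight} of $\langle\alpha;k;d\rangle$. The two classes
on the left of~\eqref{Eq:exchange} have the same weight, and all classes on the right
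have smaller weight. So, up to a nonzero factor and a $\Q[\xi]$-linear combination of
classes of smaller weight, we may move a unit from $d_i$ to $k_i$ or back.

Moving units to $k$ until $d=0$ leads to a singularity class. Moving them to $d$
until $k=(1,\dots,1)$ leads to a basic class. A class of weight~0 is of both kinds.
By induction on the weight, every mixed class is a $\Q[\xi]$-linear combination of
singularity classes, and also of basic classes. The procedure uses
only~\eqref{Eq:exchange}, which is the same for all families. \qed

\subsection{Proof of Theorem~\ref{Thm:coeff}}

Define polynomials $F_{r,m}$ by
$$
F_{r,0}=x_r,\qquad rF_{r,m+1}=F_{r+1,m}+E_{r,m+2}.
$$
Iterating this recursion gives
$$
F_{1,m}=\frac{x_{m+1}}{m!}+\sum_{r=1}^m\frac{E_{r,m+2-r}}{r!}=X_m .
$$
In a formal combination of mixed classes, replace $\xi$ by $0$ and
$\langle\alpha;k;d\rangle$ by $\int\alpha\cdot\prod F_{k_i,d_i}$. The integral of
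$\psi^m$ over $\oM_{0,s+1}$ is $1$ if $s=m+2$ and $0$ otherwise, and
$\int\alpha\circ\beta=\int\alpha\int\beta$. Hence the substitution
turns~\eqref{Eq:exchange} into a multiple of the recursion for~$F$. It therefore takes
the same value on $\alpha_s\delta_{m_1,\dots,m_s}$ and on its expansion in
singularity classes. The first value is $X_{m_1}\cdots X_{m_s}$. The second is found
by replacing each $\alpha_\ell\,i_k$ with $x_{k_1}\cdots x_{k_\ell}$ and discarding
all other terms. \qed

\section{The density of generic points}
\label{Sec:dense}

This section is not used in the proofs. It justifies Convention~\ref{Conv}.

\begin{proposition}
If a versal family with compact K\"ahler $X$ violates Convention~\ref{Conv}, then the
formula of Theorem~\ref{Thm:product} fails for some~$m$.
\end{proposition}

\paragraph{Proof.}
Let $T$ be a component of some $I_\kappa$ with no generic point of type $\kappa$, and
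let $m=|\kappa|$. Versality alone gives every type its expected codimension. So the
proof of Lemma~\ref{Lem:pullback} still gives $\varphi^*[A_j]=[A_j]$, and it shows
that $\varphi^*[I_k]$ is defined and that $\varphi^*[I_k]-[I_k]$ is effective. Pulling
back~\eqref{Eq:divisor} from the models, we see that on $X$ its left-hand side exceeds
its right-hand side by an effective cycle.

A general point of $T$ lies on one component of a reducible contracted part. Let
$k\neq\kappa$ list the degrees of the tails attached to this component. The
classifying map sends the $i$th tail into a zero locus $Z_{\kappa^i}$, which lies in
$A_{k_i-1}$: this is trivial for one pole, and follows from Lemma~\ref{Lem:orbit}
otherwise. By~\eqref{Eq:split}, $T$ occurs in $\varphi^*[I_k]$, though not in $[I_k]$.
So the effective cycle is nonzero, and on a compact K\"ahler manifold its class is
nonzero too. But the formulas of Theorem~\ref{Thm:product} for $m-1$ and $m$ would
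force this class to vanish. \qed

\section{Appendix: a sample computation}

Let $y=\langle1;(2,1);(1,0)\rangle$. Three instances of~\eqref{Eq:exchange} are
\begin{align*}
\delta_{1,0}-i_{2,1}&=\xi\,i_{1,1},\\
\delta_{2,0}-y&=\xi\,\delta_{1,0},\\
2y-i_{3,1}&=\xi\,i_{2,1}+\tfrac12\,\alpha_3\,i_{1,1,1}.
\end{align*}
Reading them in the two directions gives
\begin{align*}
\delta_{2,0}&=\tfrac12\,i_{3,1}+\tfrac14\,\alpha_3\,i_{1,1,1}
+\tfrac32\,\xi\,i_{2,1}+\xi^2\,i_{1,1},\\
i_{3,1}&=2\,\delta_{2,0}-\tfrac12\,\alpha_3\,\delta_{0,0,0}
-3\,\xi\,\delta_{1,0}+\xi^2\,\delta_{0,0}.
\end{align*}
Since $\alpha_3=\psi$ on $\oM_{0,4}$, both formulas agree with the tables
of~\cite{KLZ}.

\end{document}
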